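\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hm}{\mathrm{H}_{\mathrm{mot}}}
\newcommand{\Fil}{\mathrm{Fil}_{\mathrm{mot}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
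\DeclareMathOperator*{\colim}{colim}

\title{\textbf{\large DIVERGENCE OF THE ATIYAH--HIRZEBRUCH SPECTRAL SEQUENCE\\ FOR REGULAR NOETHERIAN SCHEMES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in every characteristic including mixed characteristic, a regular noetherian domain whose Chow groups vanish in all positive codimensions and whose Grothendieck group is $\Z\oplus\Q/\Z$. The motivic filtration on algebraic $K$-theory of Elmanto--Morrow and Bouis is therefore not complete in general, and no spectral sequence starting from motivic cohomology converges to $K$-theory on all regular noetherian schemes. Every torsion abelian group embeds in the part of $\K_0$ that is lost in this way.
\end{abstract}

\tableofcontents

\section{Introduction}

Beilinson and Lichtenbaum predicted that the algebraic $K$-theory of a scheme is computed by its motivic cohomology. For a quasi-compact quasi-separated (qcqs) scheme $X$, Elmanto--Morrow \cite{EM} over a field, and Bouis \cite{Bou24} in general, constructed a filtration $\Fil^\star\K(X)$ with graded pieces $\Z(i)^{\mathrm{mot}}(X)[2i]$, and hence a spectral sequence
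$$E_2^{i,j}=\Hm^{i-j}(X,\Z(-j))\Longrightarrow \K_{-i-j}(X).$$
It converges if $X$ has finite valuative dimension (\cite[Theorem~1.1]{EM}, \cite[Corollary~4.55]{Bou24}). If $X$ is noetherian of dimension $d$, motivic Weibel vanishing \cite{Bou25} confines it to the columns $i\le d$.

Most of the theory needs no hypothesis on the dimension. The projective bundle formula holds for all qcqs schemes, pro cdh descent holds for all noetherian schemes \cite{Bou25}, and rational $K$-theory is always the direct sum of the rational motivic complexes \cite{Bou24}. One may therefore ask whether the spectral sequence always converges, at least for regular noetherian schemes. For such a scheme over a field, the terms contributing to $\K_0$ are the Chow groups. The following result shows that they can miss all of the reduced Grothendieck group.

\begin{theoremintro}[See Theorem~\ref{thm:field} and Corollary~\ref{cor:dvr}]\label{thm:A}
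Let $V$ be a field or a discrete valuation ring. Let $\Gamma$ be a direct sum of groups, each of which is $\Q/\Z$ or cyclic of prime order. Then there is a regular noetherian domain $R$, ind-smooth and faithfully flat over $V$, such that
$$\CH^i(R)=0\quad\text{for every } i\ge 1,\qquad\text{and}\qquad \K_0(R)\cong\Z\oplus\Gamma.$$
\end{theoremintro}

Every element of $\Gamma$ can thus be represented by modules supported in arbitrarily large codimension. If $\Gamma\neq 0$, the ring $R$ necessarily has infinite Krull dimension, although each of its proper quotients is finite-dimensional.

\begin{corollaryintro}[Divergence; see Corollary~\ref{cor:motivic}]\label{cor:B}
For the ring $R$ of Theorem~\ref{thm:A}, the groups $\Hm^{2i}(R,\Z(i))$ vanish for $i\ge1$, and the image of $\pi_0\lim_i\Fil^i\K(R)\to\K_0(R)$ is $\Gamma$. In particular, on regular noetherian schemes, the motivic filtration is in general complete neither integrally nor modulo any given prime number.
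\end{corollaryintro}

This cannot be repaired by changing the construction of the spectral sequence. Nor does it help to replace $\Z(i)^{\mathrm{mot}}$ by another finitary extension of the motivic cohomology of smooth schemes (Remark~\ref{rem:nogo}). The rational splitting is the only constraint on the subgroups that can be lost.

\begin{corollaryintro}[See Corollary~\ref{cor:torsion}]
An abelian group is torsion if and only if it embeds in the reduced Grothendieck group of a regular noetherian domain $R$ satisfying $\Hm^{2i}(R,\Z(i))=0$ for all $i\ge1$.
\end{corollaryintro}

The topological model for Theorem~\ref{thm:A} is the inverse limit of Moore spaces along the periodicity maps of Adams \cite{Adams}, used by Taylor in shape theory \cite{Taylor}. That compact space has trivial \v{C}ech cohomology and nontrivial $K$-theory. Our substitute for an Adams map is the following statement about the affine quadric $Q_d$ of dimension $2d$, whose reduced Grothendieck group is infinite cyclic on a class $\alpha_d$.

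\begin{theoremintro}[Degeneracy loci; see Theorem~\ref{thm:degeneracy}]\label{thm:D}
Let $2\le b\le c$ and $e,m\ge1$ be integers such that $n^{b+e-1}\equiv n^{b-1}\pmod m$ for every $n\ge1$. Then the product of $Q_{c+e}$ with some affine space contains a subvariety $W$ of codimension $c$, rationally equivalent to zero, such that every coherent sheaf $\mathcal F$ on $W$ has class $-(b-1)!\,\rk(\mathcal F)\,\alpha_{c+e}$ modulo $m\alpha_{c+e}$.
\end{theoremintro}

The ring $R$ is a localisation of the coordinate ring of an infinite product of quadrics and affine lines. We fix a homomorphism $\theta$ from its Grothendieck group to $\Gamma$, and remove every closed subset on which $\theta$ vanishes. Because $\theta$ kills products of classes of rank zero, enough is removed to make $R$ noetherian. Theorem~\ref{thm:D} and a linkage argument then show that all the Chow groups die. We use generic linear forms in the spirit of Claborn's construction of rings with prescribed class group \cite{Claborn}, and generic links in the sense of Peskine--Szpiro and Huneke--Ulrich \cite{PS,HU}. The first noetherian rings of infinite dimension are due to Nagata \cite{Nagata}.

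These results settle the general convergence question, but their scope is limited to it. They say nothing about schemes of finite dimension, and make no progress on the deeper conjectures for such schemes, such as Beilinson--Soul\'e vanishing or Gersten's conjecture for discrete valuation rings. We also do not know whether every torsion group occurs as $\Gamma$ itself.

\subsection*{Notation}

Until Section~\ref{ss:mixed}, we work over a fixed field $k$. The letter $E$ denotes a field extension of $k$, and $X_E$ the base change of $X$. A \emph{subvariety} is a geometrically integral closed subscheme, and $\rk$ denotes the rank at its generic point.

For $Z$ closed in a smooth scheme $X$, we write $\G_0(Z)$ for the Grothendieck group of coherent sheaves supported on $Z$. The sequence $\G_0(Z)\to\K_0(X)\to\K_0(X\setminus Z)\to0$ is exact. We write $F^i\K_0(X)$ for the filtration by codimension of supports, whose graded pieces are quotients of the groups $\CH^i(X)$. By \emph{homotopy invariance} we mean that a flat morphism of finite type whose fibres are affine spaces induces an isomorphism on $G$-theory \cite[\S7, Proposition~4.1]{Quillen} and, by the same noetherian induction, a surjection on Chow groups.

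For a regular noetherian domain $R$, the group $\CH^i(R)$ is free on the primes of height $i$, modulo the divisors of rational functions on the quotients of $R$ by primes of height $i-1$.

\section{Quadrics and degeneracy loci}

In this section, we prove Theorem~\ref{thm:D}. All schemes considered here are of finite type over a field.

\subsection{Affine quadrics}

In this subsection, we collect what we need about the following algebraic models of even-dimensional spheres, which were studied by Asok--Doran--Fasel \cite{ADF}.

\begin{definition}
For $c\ge1$, let $Q_c\subset\A^{2c+1}$ be the hypersurface
$$x_1y_1+\dots+x_cy_c=z(1-z),$$
and let $L_c\cong\A^c$ be the subvariety of $Q_c$ given by $x_1=\dots=x_c=z=0$. Put $\alpha_c=[\OO_{L_c}]\in\K_0(Q_c)$ and $\ell_c=[L_c]\in\CH^c(Q_c)$.
\end{definition}

The scheme $Q_c$ is smooth by the Jacobian criterion. The projection $x\colon Q_c\to\A^c$ is a locally trivial $\A^c$-bundle away from the origin. Its fibre over the origin is the disjoint union of $L_c$ and of a second copy of $\A^c$, on which $z=1$. It follows that $Q_c$ is geometrically integral and that $x$ is flat.

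\begin{lemma}\label{lem:quadric}
Let $T$ be a smooth scheme over a field extension of $k$.
\begin{enumerate}
\item The $\K_0(T)$-module $\K_0(Q_c\times T)$ is free on $1$ and $\alpha_c$.
\item The $\CH^*(T)$-module $\CH^*(Q_c\times T)$ is generated by $1$ and $\ell_c$.
\item In $\K_0(Q_c)$, one has $\alpha_c^2=0$ and $\lambda^n(\alpha_c)=(-1)^{n-1}n^{c-1}\alpha_c$ for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=Q_c\setminus L_c$. The morphism $x\colon U\to\A^c$ is flat and its fibres are affine spaces. By homotopy invariance, pullback from $T$ to $U\times T$ is bijective on all $K$-groups and surjective on Chow groups. The localisation sequences for $L_c\times T\subset Q_c\times T$ now give (1) and (2); the one in $K$-theory is split by pullback from $T$.

By (2), we have $F^{c+1}\K_0(Q_c)=0$. The Adams operation $\psi^n$ acts on $F^c/F^{c+1}$ by $n^c$ \cite{GS}, so $\psi^n(\alpha_c)=n^c\alpha_c$. The fibre of $x$ over the origin has class zero, so its second component has class $-\alpha_c$. That component is disjoint from $L_c$, whence $\alpha_c^2=0$. Newton's identities then reduce to $\psi^n(\alpha_c)=(-1)^{n-1}n\lambda^n(\alpha_c)$. We may divide by $n$ because $\K_0(Q_c)$ is torsionfree.
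\end{proof}

\subsection{Degeneracy loci}

In this subsection, we use the congruences between the $\lambda$-rings $\K_0(Q_b)$ and $\K_0(Q_{b+e})$ provided by Lemma~\ref{lem:quadric}\,(3). The same degeneracy locus can be formed over either quadric. Over the first it is easy to understand for reasons of codimension, and the congruences carry the answer to the second.

\begin{theorem}\label{thm:degeneracy}
Let $2\le b\le c$ and $e,m\ge1$ be integers such that $n^{b+e-1}\equiv n^{b-1}\pmod m$ for every $n\ge1$. There are an affine space $M$ and a subvariety $W\subset Q_{c+e}\times M$ of codimension $c$ with the following property. For every $E$ and every $\xi\in\G_0(W_E)$, the image of $\xi$ in $\K_0((Q_{c+e}\times M)_E)$ is congruent to
$$-(b-1)!\,\rk(\xi)\,\alpha_{c+e}$$
modulo $m\Z\alpha_{c+e}$. Moreover $[W]=0$ in $\CH^c(Q_{c+e}\times M)$.
\end{theorem}

\begin{proof}
The last group is zero by Lemma~\ref{lem:quadric}\,(2). Setting $x_i=0$ for $i>b+e$ defines a closed immersion $Q_{b+e}\times\A^{c-b}\to Q_{c+e}$ of codimension $c-b$, whose pushforward sends $\alpha_{b+e}$ to $\alpha_{c+e}$. By homotopy invariance, it therefore suffices to treat the case $c=b$.

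\emph{The construction.} Let $d$ be either $b$ or $b+e$. As $Q_d$ is affine, for $r$ large there is a vector bundle $\mathcal V$ on $Q_d$ with class $r+b-1+\alpha_d$. We use the same $r$ for both values of $d$. Choose a finite-dimensional space $H$ of global sections generating $\mathcal V^\vee$, and let $M$ be the affine space $\mathrm{Hom}(k^r,H)$. On $Q_d\times M$ there is a tautological map $\varphi\colon\OO^r\to\mathcal V^\vee$.

For $1\le j\le r$, let $\mathrm{Gr}_j$ be the Grassmannian of $j$-dimensional subspaces of $k^r$, with tautological subbundle $\mathcal S$. Let
$$\widetilde W_j\subset Q_d\times M\times\mathrm{Gr}_j$$
be the zero scheme of $\varphi|_{\mathcal S}$. It is the kernel of a surjection from the trivial bundle with fibre $M$ onto $\mathcal S^\vee\otimes\mathcal V^\vee$. Hence it is a vector bundle over $Q_d\times\mathrm{Gr}_j$, cut out by a regular section.

Let $W_j\subset Q_d\times M$ be the image of $\widetilde W_j$. It is the locus where $\varphi$ has a kernel of dimension at least $j$, and all kernel dimensions occur. The projection $\pi_j\colon\widetilde W_j\to W_j$ is proper, and is an isomorphism over $W_j\setminus W_{j+1}$, with inverse given by the kernel of $\varphi$; here $W_{r+1}=\varnothing$. In particular, $W=W_1$ is a subvariety of codimension $(r+b-1)-(r-1)=b$.

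\emph{Generators.} By localisation, homotopy invariance, and Lemma~\ref{lem:quadric}\,(1), the group $\G_0(W_E)$ is generated by the classes
$$\xi_{j,f}=\pi_{j*}(f)\qquad\text{and}\qquad\alpha_d\cdot\xi_{j,f},$$
for $1\le j\le r$ and $f\in\K_0((\mathrm{Gr}_j)_E)=\K_0(\mathrm{Gr}_j)$. The rank $\rho_{j,f}$ of $\xi_{j,f}$ on $W_E$ is $\rk(f)$ if $j=1$, and zero otherwise. It does not depend on $d$.

By the Koszul resolution, the image of $\xi_{j,f}$ in $\K_0((Q_d\times M)_E)$ is the pushforward along $\mathrm{Gr}_j$ of
$$f\cdot\sum_{n}(-1)^n\lambda^n(\mathcal S\otimes\mathcal V).$$
Each $\lambda^n(\mathcal S\otimes\mathcal V)$ is a universal integral polynomial in the exterior powers of $\mathcal S$ and of $\mathcal V$. So this image is a polynomial in the classes $\lambda^n(\alpha_d)$, $n\ge1$, with integer coefficients independent of $d$ and $E$. Its constant term is zero, as $W$ has positive codimension. By Lemma~\ref{lem:quadric}\,(3), the image of $\xi_{j,f}$ is therefore
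\begin{equation}\label{eq:universal}
\Big(\sum_{n\ge1}a_n\,n^{d-1}\Big)\alpha_d,
\end{equation}
where the integers $a_n=a_n(j,f)$ are almost all zero and independent of $d$. It follows that $\alpha_d\cdot\xi_{j,f}$ has image zero. It also has rank zero, so only the classes $\xi_{j,f}$ need to be checked.

\emph{The case $d=b$.} The class $[W]$ is the pushforward along $\mathbb P^{r-1}$ of the top Chern class of $\mathcal V^\vee(1)$, namely $c_b(\mathcal V^\vee)$. Since $c_b(\alpha_b)=(-1)^{b-1}(b-1)!\,\ell_b$ \cite[Example~15.3.1]{Fulton}, we get $[W]=-(b-1)!\,\ell_b$. Moreover $F^{b+1}\K_0(Q_b\times M)=0$ by Lemma~\ref{lem:quadric}\,(2). The image of $\xi_{j,f}$ is thus $\rho_{j,f}[\OO_W]=-(b-1)!\,\rho_{j,f}\,\alpha_b$. Comparison with \eqref{eq:universal} gives
$$\sum_na_n\,n^{b-1}=-(b-1)!\,\rho_{j,f}.$$

\emph{The case $d=b+e$.} By hypothesis, $\sum_na_nn^{b+e-1}$ is congruent modulo $m$ to the previous sum. By \eqref{eq:universal}, this is the desired statement for $\xi_{j,f}$.
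\end{proof}

\section{Removing negligible subsets}

In this section, we attach a regular noetherian domain to the following data: an abelian group $\Gamma$, a set $N$, and for each $\nu\in N$ an integer $c_\nu\ge2$ and an element $\gamma_\nu\in\Gamma$. We then give a criterion for a sum of subvarieties to vanish in its Chow groups (Proposition~\ref{prop:linkage}).

\subsection{Negligible subsets}

In this subsection, we define the ring $R$, and a homomorphism $\K_0(R)\to\Gamma$.

\begin{construction}[Stages]
Consider one copy of $Q_{c_\nu}$ for each $\nu\in N$, with its classes $\alpha_\nu$ and $\ell_\nu$, together with countably infinitely many affine lines. A \emph{stage} is a product of finitely many of these factors, each used at most once. Stages form a cofiltered system under projection, and we put
$$A=\colim_X\OO(X).$$
This is a domain. Whenever we write a product $X\times Y$ of stages, it is understood that $X$ and $Y$ have no common factor. For a stage $X$ and an affine space $M$, we regard $X\times M$ as a stage by using affine lines that do not occur in $X$.

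By Lemma~\ref{lem:quadric}, the group $\K_0(X_E)$ is free on the products $\alpha_I=\prod_{\nu\in I}\alpha_\nu$, where $I$ runs over the sets of quadric factors of $X$. Define a homomorphism
$$\theta\colon\K_0(X_E)\longrightarrow\Gamma,\qquad\theta(\alpha_\nu)=\gamma_\nu,\qquad\theta(\alpha_I)=0\ \text{ if }|I|\neq1.$$
It is compatible with field extensions and with pullback to larger stages.
\end{construction}

For $\beta\in\K_0((X\times Y)_E)$, restriction to the two generic fibres gives
\begin{equation}\label{eq:leibniz}
\theta(\beta)=\theta\big(\beta|_{X_{E(Y)}}\big)+\theta\big(\beta|_{Y_{E(X)}}\big).
\end{equation}
Indeed, this is immediate for $\beta=\alpha_I$, because each $\alpha_\nu$ vanishes at the generic point of its quadric. For $Z$ closed in $X$, we also write $\theta$ for the composite $\G_0(Z_E)\to\K_0(X_E)\to\Gamma$.

\begin{definition}
A closed subset $Z\subsetneq X$ of a stage is \emph{negligible} if $\theta$ vanishes on $\G_0(Z_E)$ for every $E$.
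\end{definition}

\begin{lemma}\label{lem:negligible}
Let $X$ and $Y$ be stages.
\begin{enumerate}
\item Closed subsets and finite unions of negligible subsets of $X$ are negligible.
\item If $Z$ is negligible in $X$, then $Z\times Y$ is negligible in $X\times Y$.
\item If $D\subsetneq X$ and $D'\subsetneq Y$ are closed, then $D\times D'$ is negligible in $X\times Y$.
\item If the common zero locus of $f_1,\dots,f_n\in\OO(X)$ is negligible, then so is the zero locus of $f_1t_1+\dots+f_nt_n$ in $X\times\A^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\G_0$ is generated by the classes of integral closed subschemes, which gives (1). In (2) and (3), both terms on the right of \eqref{eq:leibniz} vanish for a class with the given support.

For (4), let $U\subset X$ be the complement of the common zero locus. A class in $\K_0((X\times\A^n)_E)$ is the pullback of some $\beta\in\K_0(X_E)$. If it is supported on $\sum f_it_i=0$, then it vanishes on the closed subscheme $\sum f_it_i=1$. The latter is an affine space bundle over $U_E$. So $\beta|_{U_E}=0$ by homotopy invariance, and $\theta(\beta)=0$ by hypothesis.
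\end{proof}

\begin{construction}[The ring $R$]\label{con:R}
Let $S\subset A$ be the set of functions whose zero locus is negligible in some stage. It is multiplicative by Lemma~\ref{lem:negligible}\,(1) and (2), and does not contain zero. Put
$$R=S^{-1}A=\colim_{(X,s)}\OO(X[1/s]),$$
where $X$ runs over the stages, and $s\in\OO(X)$ over the functions with negligible zero locus. This is a filtered colimit of smooth $k$-algebras along flat maps.

Each map $\K_0(X)\to\K_0(X[1/s])$ is surjective, and $\theta$ vanishes on its kernel. Hence $\K_0(R)$ is generated by the classes $\alpha_I$, and $\theta$ induces a homomorphism
$$\theta\colon\K_0(R)\longrightarrow\Gamma.$$
If $Z\subset X$ is negligible, then by Lemma~\ref{lem:negligible}\,(4) some term $X'[1/s]$ of the system maps into $X\setminus Z$. Thus any relation that holds on $X\setminus Z$, in $\K_0$ or in the Chow ring, also holds in the colimit.
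\end{construction}

\subsection{Noetherianity}

In this subsection, we show that Lemma~\ref{lem:negligible}\,(3) removes all primes of infinite height.

\begin{proposition}\label{prop:noetherian}
The domain $R$ is regular and noetherian. Every prime ideal of $R$ is extended from a prime ideal of the same height on some stage, and $R/f$ has finite dimension for every nonzero $f\in R$.
\end{proposition}

\begin{proof}
Let $\mathfrak p$ be a nonzero prime of $A$ disjoint from $S$, and write $\mathfrak p_X=\mathfrak p\cap\OO(X)$. Fix a stage $X$ with $\mathfrak p_X\ne0$, and let $D\subsetneq X$ be the zero locus of $\mathfrak p_X$.

Let $Z\subset X\times Y$ be the zero locus of $\mathfrak p_{X\times Y}$ in a larger stage. Suppose that $Z$ does not dominate $Y$. Then $Z\subset D\times D'$ for a closed subset $D'\subsetneq Y$, so $Z$ is negligible. By Lemma~\ref{lem:negligible}\,(4), the ideal $\mathfrak p$ then meets $S$, a contradiction. Hence $Z$ dominates $Y$, and
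\begin{equation}\label{eq:height}
\mathrm{ht}(\mathfrak p_{X\times Y})\le\dim X.
\end{equation}

Among the stages containing the factors of $X$, choose $X'$ such that $\mathrm{ht}(\mathfrak p_{X'})$ is maximal. For a larger stage $X'\times Y$, the ideal $\mathfrak p_{X'}\OO(X'\times Y)$ is prime, because $Y$ is geometrically integral. It has the same height as $\mathfrak p_{X'}$ and is contained in $\mathfrak p_{X'\times Y}$, so it equals $\mathfrak p_{X'\times Y}$ by maximality. Thus $\mathfrak p=\mathfrak p_{X'}A$.

All primes of $R$ are therefore finitely generated, and $R$ is noetherian by Cohen's theorem. A regular system of parameters of $\OO(X')_{\mathfrak p_{X'}}$ generates the maximal ideal of $A_{\mathfrak p}$, and remains a regular sequence there by flatness. So $A_{\mathfrak p}$ is regular of dimension $\mathrm{ht}(\mathfrak p_{X'})$. Finally, if $0\neq f\in\OO(X)$, then \eqref{eq:height} bounds the heights of all primes of $R$ containing $f$.
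\end{proof}

\begin{remark}\label{rem:chow}
The morphisms $\Spec(R)\to X[1/s]$ are flat, so pullback of cycles respects codimension and rational equivalence. By Proposition~\ref{prop:noetherian}, the resulting map
$$\colim_{(X,s)}\CH^i(X[1/s])\longrightarrow\CH^i(R)$$
is surjective.
\end{remark}

\subsection{Linkage}

In this subsection, we show that certain unions of subvarieties become complete intersections once a negligible subset is removed.

\begin{definition}
A subvariety $Z\subsetneq X$ of a stage has \emph{type} $\gamma\in\Gamma$ if $\theta(\xi)=\rk(\xi)\gamma$ for every $E$ and every $\xi\in\G_0(Z_E)$.
\end{definition}

If $Z$ has type $\gamma$, then its proper closed subsets are negligible. By \eqref{eq:leibniz}, the subvariety $Z\times Y$ of a larger stage $X\times Y$ also has type $\gamma$. A subvariety isomorphic to an affine space has type $\theta([\OO_Z])$. In particular, $L_{c_\nu}$ has type $\gamma_\nu$.

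\begin{proposition}\label{prop:linkage}
Let $Z_1,\dots,Z_q$ be distinct subvarieties of a stage $X$, of the same codimension $c\ge1$, with types $\delta_1,\dots,\delta_q$. If $\sum_i\delta_i=0$, then
$$\sum_i[Z_i]=0\ \text{ in }\colim_{(X',s)}\CH^c(X'[1/s]),\qquad\text{and}\qquad\sum_i[\OO_{Z_i}]=0\ \text{ in }\K_0(R).$$
\end{proposition}

\begin{proof}
Let $Z$ be the reduced union of the $Z_i$, and let $I=(f_1,\dots,f_n)$ be its ideal. Let $M$ be the affine space of $c\times n$ matrices $(t_{uv})$. On $X\times M$, put
$$g_u=\sum_vt_{uv}f_v\quad(1\le u\le c),\qquad\mathcal G=I\OO_{X\times M}/(g_1,\dots,g_c).$$
Let $\Sigma$ be the support of $\mathcal G$, and let $\Delta=\Sigma\cap(Z\times M)$. We claim that $\Sigma$ is negligible.

The group $\G_0((Z\times M)_E)$ is generated by classes supported on the individual components. For any element $\xi$ of it, we therefore have
\begin{equation}\label{eq:ranks}
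\theta(\xi)=\sum_i\rk_i(\xi)\,\delta_i,
\end{equation}
where $\rk_i$ is the rank at the generic point of $(Z_i\times M)_E$.

At the generic point $\eta$ of $Z_i$, the ideal $I$ is the maximal ideal of a regular local ring of dimension $c$, and is generated by $c$ of the $f_v$. Let $t\in M(k)$ be the matrix selecting these generators. By Nakayama's lemma, $\mathcal G$ vanishes at $(\eta,t)$. So $\Delta$ contains no component of $Z\times M$, and \eqref{eq:ranks} shows that $\theta$ vanishes on $\G_0(\Delta_E)$.

Over $X\setminus Z$, the $f_v$ generate the unit ideal. Hence $\Sigma\setminus\Delta$ is the vector subbundle of codimension $c$ in $(X\setminus Z)\times M$ defined by the $g_u$, and $\mathcal G$ restricts to its structure sheaf. By localisation and homotopy invariance, $\G_0(\Sigma_E)$ is generated by the image of $\G_0(\Delta_E)$ and by the classes $\beta\cdot[\mathcal G]$ with $\beta\in\K_0(X_E)$.

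The common zero locus of the $g_u$ is the union of $Z\times M$ and $\Sigma\setminus\Delta$, so it has codimension $c$. The Koszul complex of the $g_u$ therefore resolves $\OO_{X\times M}/(g_1,\dots,g_c)$, and this sheaf has class zero in $\K_0(X\times M)$. Hence $[\mathcal G]=-[\OO_{Z\times M}]$ in that group, and \eqref{eq:ranks} gives
$$\theta(\beta\cdot[\mathcal G])=-\rk(\beta)\sum_i\delta_i=0.$$
This proves the claim.

Outside $\Sigma$, the scheme $Z\times M$ is the zero scheme of a regular section of the trivial bundle of rank $c$. Its classes in $\CH^c$ and in $\K_0$ vanish there. To conclude, note that the intersections $Z_i\cap Z_j$, for $i\ne j$, are negligible, so that $[\OO_Z]=\sum_i[\OO_{Z_i}]$ in $\K_0(R)$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $\nu\in N$ and $m\ge1$. If $m\gamma_\nu=0$, then $m\alpha_\nu=0$ in $\K_0(R)$.
\end{corollary}

\begin{proof}
Put $c=c_\nu\ge2$, and let $t$ be the coordinate on an affine line. For $1\le j\le m$, define $Z_j\subset Q_c\times\A^1$ by
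$$x_1=t^jy_2,\qquad x_2=-t^jy_1,\qquad x_3=\dots=x_c=z=0.$$
These are distinct subvarieties of codimension $c$, isomorphic to $\A^{c+1}$. Each is flat over $\A^1$ with fibre $L_c$ at $t=0$. So each has class $\alpha_\nu$ and type $\gamma_\nu$, and Proposition~\ref{prop:linkage} applies.
\end{proof}

\section{Divergence of the spectral sequence}

In this section, we choose the data $(c_\nu,\gamma_\nu)$ so that Theorem~\ref{thm:degeneracy} supplies each $L_{c_\nu}$ with a rationally trivial partner of the opposite type. This gives Theorem~\ref{thm:A}, from which the statements on motivic cohomology follow.

\subsection{The case of a field}

We first solve the congruences required by Theorem~\ref{thm:degeneracy}.

\begin{lemma}\label{lem:sequences}
Let $C$ be $\Q/\Z$ or a cyclic group of prime order. There are generators $\gamma_1,\gamma_2,\dots$ of $C$, of orders $m_1,m_2,\dots$, and integers $2\le b_i\le c_i$ and $e_i\ge1$, such that for all $i,n\ge1$,
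$$c_{i+1}=c_i+e_i,\qquad\gamma_i=(b_i-1)!\,\gamma_{i+1},\qquad n^{b_i+e_i-1}\equiv n^{b_i-1}\pmod{m_{i+1}}.$$
\end{lemma}

\begin{proof}
For $C=\Z/p$, take $\gamma_i=1$, $b_i=2$, $e_i=p-1$, and $c_1=2$.

For $C=\Q/\Z$, let $m_1=1$. Given $m_i$, choose $s_i\ge\max(i,3)$ such that $s_i\ge v_p(m_i)$ for every prime $p$. Put $b_i=2^{s_i}$ and $m_{i+1}=(b_i-1)!\,m_i$. The elements $\gamma_i=1/m_i$ generate $\Q/\Z$. Legendre's formula gives $v_2((b_i-1)!)=b_i-1-s_i$, and
$$v_p((b_i-1)!)\le(b_i-1)/2\le b_i-1-s_i$$
for odd $p$. Hence $v_p(m_{i+1})\le b_i-1$ for every $p$. Put $c_1=b_1$ and $e_i=b_{i+1}\phi(m_{i+1})$, where $\phi$ is Euler's function; then $c_i\ge b_i$ for all $i$. Modulo the $p$-part of $m_{i+1}$, both sides of the required congruence vanish if $p$ divides $n$. Otherwise they agree by Euler's theorem.
\end{proof}

\begin{theorem}\label{thm:field}
Let $\Gamma=\bigoplus_{\lambda\in\Lambda}C_\lambda$, where each $C_\lambda$ is $\Q/\Z$ or cyclic of prime order. Let $R$ be the regular noetherian domain of Construction~\ref{con:R}, for $N=\Lambda\times\Z_{\ge1}$ and the data given by Lemma~\ref{lem:sequences} for each $C_\lambda$. Then
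$$\colim_{(X,s)}\CH^j(X[1/s])=0\qquad\text{and}\qquad\CH^j(R)=0$$
for every $j\ge1$, and the map $(\rk,\theta)\colon\K_0(R)\to\Z\oplus\Gamma$ is an isomorphism.
\end{theorem}

\begin{proof}
Fix $\lambda$ and $i$, and put $\nu=(\lambda,i)$ and $\nu'=(\lambda,i+1)$. Theorem~\ref{thm:degeneracy}, applied to $(b_i,c_i,e_i,m_{i+1})$, gives a subvariety $W$ of codimension $c_i$ in a stage $Y=Q_{c_{\nu'}}\times M$. It is rationally equivalent to zero, and has type $-(b_i-1)!\,\gamma_{\nu'}=-\gamma_\nu$.

In the stage $Q_{c_\nu}\times Y$, the subvarieties $L_{c_\nu}\times Y$ and $Q_{c_\nu}\times W$ are distinct, have the same codimension, and have opposite types. Proposition~\ref{prop:linkage} gives the relations
\begin{equation}\label{eq:relations}
\ell_\nu=-[W]=0\qquad\text{and}\qquad\alpha_\nu=-[\OO_W]\in\Z\alpha_{\nu'}
\end{equation}
in the colimit of the Chow rings and in $\K_0(R)$, respectively. By Lemma~\ref{lem:quadric}\,(2), the Chow ring of each $X[1/s]$ is generated by the classes $\ell_\nu$. With Remark~\ref{rem:chow}, this proves the statements on Chow groups.

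For $|I|\ge2$, the class $\alpha_I$ has negligible support by Lemma~\ref{lem:negligible}\,(3), and so vanishes in $\K_0(R)$. The kernel of the rank is thus the sum of the subgroups $B_\lambda=\sum_i\Z\alpha_{(\lambda,i)}$. By \eqref{eq:relations}, each $B_\lambda$ is the increasing union of the cyclic groups $\Z\alpha_{(\lambda,i)}$, on which $\theta$ is injective by Corollary~\ref{cor:order}. So $\theta$ maps $B_\lambda$ isomorphically onto $C_\lambda$. In the sequence
$$\bigoplus_\lambda B_\lambda\longrightarrow\ker(\rk)\xrightarrow{\ \theta\ }\Gamma,$$
the first map is surjective and the composite is bijective. Hence $\theta$ is bijective on $\ker(\rk)$.
\end{proof}

\subsection{Mixed characteristic}\label{ss:mixed}

In this subsection, $V$ is a discrete valuation ring with uniformiser $\pi$ and fraction field $k$, and $R$ is the ring of Theorem~\ref{thm:field}. Each stage $X$ has a smooth model $X_V$ with integral special fibre, given by the same equations. Put $A_V=\colim\OO(X_V)$. Then $\pi$ is a prime element of $A_V$, and every nonzero element of $A$ is an integer power of $\pi$ times an element of $A_V\setminus\pi A_V$.

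\begin{corollary}\label{cor:dvr}
Let $S_V=S\cap(A_V\setminus\pi A_V)$. The ring $R_V=S_V^{-1}A_V$ is a regular noetherian domain, ind-smooth and faithfully flat over $V$, and $\K_0(R_V)\cong\Z\oplus\Gamma$. For every $j\ge1$, the groups $\CH^j(R_V)$ and $\colim_{(X,s)}\CH^j(X_V[1/s])$ vanish, where $s$ runs over $S_V$.
\end{corollary}

\begin{proof}
By the preceding remarks, $R_V[1/\pi]=R$, and the localisation of $R_V$ at the prime ideal $\pi R_V$ is a discrete valuation ring. For $f\in A_V\setminus\pi A_V$ and new variables $t_1,t_2$, the function $ft_1+\pi t_2$ lies in $S_V$, by Lemma~\ref{lem:negligible}\,(4) for the empty set. So $R_V/\pi$ is a field. Thus $\Spec(R_V)$ consists of $\Spec(R)$ and one more point, which is closed and is a principal divisor.

Let $\mathfrak q$ be a nonzero prime of $R_V$ other than $\pi R_V$. It contains an element $f\notin\pi R_V$. Choose finitely many elements of $\mathfrak q$ generating $\mathfrak qR$. Together with $f$ they generate $\mathfrak q$, as one checks after inverting $\pi$ and after localising at $\pi R_V$. So $R_V$ is noetherian by Cohen's theorem, and all its local rings are regular.

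The extra point has class zero in $\K_0$ and in $\CH^1$. Localisation then shows that $R_V$ and $R$ have the same $\K_0$ and the same Chow groups. For the last group, take the colimit of the exact sequences
$$\CH^{j-1}(X_V[1/s]\otimes V/\pi)\longrightarrow\CH^j(X_V[1/s])\longrightarrow\CH^j(X[1/s]).$$
The right term has colimit zero. As $R_V/\pi$ is a field, so does the left term if $j\ge2$. If $j=1$, the left map is zero.
\end{proof}

\subsection{The motivic filtration}

In this subsection, we use three properties of the $\mathbb N$-indexed filtration $\Fil^\star\K$ and of its graded pieces $\Z(i)^{\mathrm{mot}}[2i]$.
\begin{enumerate}
\item The functors $\Z(i)^{\mathrm{mot}}$ are finitary: they commute with filtered colimits of rings \cite[Corollary~4.59]{Bou24}.
\item For $X$ smooth over a field \cite[Theorem~1.1\,(9)]{EM} or over a discrete valuation ring \cite{BK}, they agree with classical motivic cohomology. In particular, $\Hm^{2i}(X,\Z(i))\cong\CH^i(X)$.
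\item For $X$ qcqs, one has $\K_0(X)_\Q\cong\bigoplus_{i\ge0}\Hm^{2i}(X,\Q(i))$ \cite[Corollary~4.60]{Bou24}. If $X$ is connected, the summand of weight zero is $\Q$.
\end{enumerate}

\begin{corollary}\label{cor:motivic}
Let $R$ be the ring of Theorem~\ref{thm:field} or of Corollary~\ref{cor:dvr}. Then $\Hm^{2i}(R,\Z(i))=0$ for every $i\ge1$, and the image of
$$\pi_0\lim_i\Fil^i\K(R)\longrightarrow\K_0(R)$$
is $\Gamma$. If $\Gamma=\Z/p$, then $\lim_i\big(\Fil^i\K(R)/p\big)$ is nonzero.
\end{corollary}

\begin{proof}
By (1) and (2), the group $\Hm^{2i}(R,\Z(i))$ is the colimit of Chow groups considered above. It is $\Z$ for $i=0$, and zero for $i\ge1$. From the exact sequences
$$\pi_0\Fil^{i+1}\K(R)\longrightarrow\pi_0\Fil^i\K(R)\longrightarrow\Hm^{2i}(R,\Z(i)),$$
the image of $\pi_0\Fil^1\K(R)$ in $\K_0(R)$ is the kernel $\Gamma$ of the rank, and the left map is surjective for $i\ge1$. Every element of $\Gamma$ therefore lifts to $\lim_i\pi_0\Fil^i\K(R)$, and then to $\pi_0\lim_i\Fil^i\K(R)$ by the Milnor exact sequence. If $\Gamma=\Z/p$, its generator remains nonzero in $\K_0(R)/p\subset\pi_0(\K(R)/p)$, which gives the last statement.
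\end{proof}

\begin{remark}\label{rem:nogo}
Assume $\Gamma\ne0$. Any convergent spectral sequence of Atiyah--Hirzebruch type would give a separated filtration of $\K_0(R)$ whose $i$-th graded piece is a subquotient of $\Hm^{2i}(R,\Z(i))$. The group $\K_0(R)$ would then be cyclic, which it is not. Only properties (1) and (2) were used to compute these cohomology groups. The same conclusion therefore holds for every theory of motivic cohomology that has those two properties.
\end{remark}

\begin{corollary}\label{cor:torsion}
An abelian group is torsion if and only if it embeds in $\ker(\rk\colon\K_0(R)\to\Z)$ for some regular noetherian domain $R$ such that $\Hm^{2i}(R,\Z(i))=0$ for every $i\ge1$.
\end{corollary}

\begin{proof}
For such a domain, $\K_0(R)_\Q=\Q$ by (3), so the kernel of the rank is torsion. Conversely, every torsion abelian group embeds in a direct sum of copies of $\Q/\Z$. Theorem~\ref{thm:field} and Corollary~\ref{cor:motivic} apply to this direct sum.
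\end{proof}

\end{document}
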